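# A short proof of the Abedin–Tralli Harnack inequalities for Kolmogorov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abedin and Tralli proved the Harnack inequality for Kolmogorov operators in non-divergence form whose coefficients satisfy a Cordes–Landis condition or are uniformly continuous. We give a short, self-contained proof of both theorems. Truncating the Gaussian barrier at a level set produces a probability measure for which nonnegative supersolutions satisfy Markov's inequality with constant one. Two applications of this inequality give the Cordes–Landis theorem, with no iteration and no covering argument. The continuous case is a corollary.

## 1. Introduction

### The theorem

Write $z=(x,t)\in\mathbb R^N\times\mathbb R$ and $x=(x^{(0)},\dots,x^{(n)})$, where $x^{(j)}\in\mathbb R^{p_j}$ and $p_0\ge\dots\ge p_n\ge1$. With $\nabla=\nabla_x$, consider

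$$
L_A=\operatorname{tr}\big(A(z)\nabla^2\big)+\langle x,B\nabla\rangle-\partial_t,
\qquad
A=\begin{pmatrix}\mathbb A&0\\0&0\end{pmatrix}.
$$

Here $\mathbb A(z)$ is a symmetric $p_0\times p_0$ matrix. The only nonzero blocks of the constant matrix $B$ are $\mathbb B_1,\dots,\mathbb B_n$. The block $\mathbb B_j$ is in position $(j-1,j)$, has size $p_{j-1}\times p_j$, and has rank $p_j$. Put

$$
Q=\sum_{j=0}^n(2j+1)p_j,\qquad |x|_B=\sum_{j=0}^n|x^{(j)}|^{1/(2j+1)},
$$

$$
E(t)=e^{-tB^T},\qquad D_rx=(rx^{(0)},r^3x^{(1)},\dots,r^{2n+1}x^{(n)}).
$$

The associated group law and dilations [LP] are

$$
(x,t)\circ(\xi,\tau)=(\xi+E(\tau)x,\ t+\tau),\qquad \delta_r(x,t)=(D_rx,r^2t).
$$

Given $b,\sigma,K>0$, define

$$
\begin{aligned}
\mathcal Q&=\{|x|_B<K,\ -b<t<0\},\\
\mathcal Q^-&=\{|x|_B<\sigma,\ -3b/4<t<-b/2\},\\
\mathcal Q^+&=\{|x|_B<\sigma,\ -b/4<t<0\}.
\end{aligned}
$$

Set $\mathcal Q_r(z_0)=z_0\circ\delta_r\mathcal Q$ and $\mathcal Q^\pm_r(z_0)=z_0\circ\delta_r\mathcal Q^\pm$. The Harnack inequality is the statement

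$$
\sup_{\mathcal Q_r^-(z_0)}u\le C\inf_{\mathcal Q_r^+(z_0)}u
\quad\text{for all } u\in C^2(\mathcal Q_r(z_0))\text{ with } u\ge0,\ L_Au=0. \tag{H}
$$

**Theorem 1.** *Let $b>0$ and $0<\lambda\le\Lambda$. Suppose that $\lambda I\le\mathbb A\le\Lambda I$ in an open set $\Omega$.*

**(a)** *Assume $\Lambda/\lambda<1+2/Q$, and let $\sigma>0$. There are $K>2\sigma$ and $C$, depending only on $B,\lambda,\Lambda,b,\sigma$, such that* (H) *holds whenever $\mathcal Q_r(z_0)\subset\Omega$.*

**(b)** *Assume instead that there is a function $\omega$ with $\omega(0+)=0$ such that, for $0<\varepsilon<1$,*

$$
\|\mathbb A(\zeta\circ z)-\mathbb A(\zeta)\|\le\omega(\varepsilon)
\quad\text{if }\ \zeta,\ \zeta\circ z\in\Omega,\ \ |x|_B<\varepsilon,\ \ |t|<\varepsilon^2 .
$$

*There are $K,\sigma,C>0$ such that* (H) *holds whenever $\mathcal Q_r(z_0)\subset\Omega$ and $r\le1$. The constant $K$ depends only on $B,\lambda,\Lambda,b$, while $\sigma$ and $C$ depend also on $\omega$.*

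Dependence on $B$ includes the block sizes. In the notation of Abedin and Tralli, part (a) with $b=b_B$ and $\sigma=\sigma_0/2$ gives [AT, Theorem 1.1]. Part (b) with $b=b_B$ gives [AT, Theorem 1.2], whose two inner cylinders are contained in ours.

### Previous results

The Harnack inequality for these operators was proved for constant coefficients in [GL, LP] and for Hölder coefficients in [P1]. Theorem 1 is due to Abedin and Tralli, who adapted the method of Landis and Glagoleva (see [L]). To my knowledge, theirs is the only previous proof for general $B$.

Their proof first establishes norm and covariance estimates, then upper and lower bounds for Gaussian kernels, and then a growth lemma under each hypothesis. It iterates the growth lemma, using quantitative inclusions between cylinders, to treat sets of small measure. A dichotomy and a second iteration give (H). Part (b) also uses the Harnack chains of [P2].

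For the kinetic operator ($n=1$, $\mathbb B_1=I$), more is now known. Hao and Zhang [HZ] proved the Harnack inequality for measurable coefficients with any ellipticity ratio. Loher, Mooney, Mouhot, Niebel, Silvestre and Zhu [LM+] give an exposition of a similar proof of the key Aleksandrov estimate, which they credit to the AI system GPT-6 Astra. See [LMM] for sharp Aleksandrov estimates for special classes of coefficients. The route of [HZ, LM+] starts from entropy estimates for the adjoint equation. It then needs expansion of positivity, an ink-spots covering argument, and a final passage to the Harnack inequality. We do not recover this stronger kinetic result.

### What is new

The contribution is the proof. If a nonnegative function $v$ had a mean value formula $v(z)=\int v\,d\mu_z$, Markov's inequality would give

$$
\ell\,\mu_z\{v\ge\ell\}\le v(z).
$$

We show that this inequality holds for supersolutions under the Cordes–Landis condition, for explicit compactly supported probability measures that are the same for all admissible coefficients (Lemma 4). Two features make the proof short.

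- **The kernel has compact support.** There is no error on the lateral boundary, so there are no upper and lower Gaussian bounds to balance. This removes Lemmas 2.1, 2.2, 3.1 and 3.2 of [AT].
- **The constant is exactly one.** Suppose $u(z)=m>0$ and $u\le M$ nearby. A single application to $M-u$ gives $\mu_z\{u\ge m/2\}\ge m/(2M)$, however large $M/m$ is. A crude choice of $z$ therefore suffices. This removes the cylinder estimates (Lemma 6.1), the dichotomy and both iterations of [AT, Section 6].

Part (b) then needs no second barrier or growth lemma, only a stack of straight cylinders.

Several ingredients are borrowed. The Gaussian subsolution and the idea of comparing with its potential come from [L, AT]. Level sets of the fundamental solution are classical in mean value formulas [GL]. Choosing a point by maximizing $u$ times a power of the available radius is a device of Krylov and Safonov [KS]. No result from these papers is assumed below.

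### The core statement

Fix a constant matrix $A_0=\operatorname{diag}(\mathbb A_0,0)$ with $\mathbb A_0$ positive definite, and a number $s$ with $1\le s<1+2/Q$. As in [AT, Remark 4.5], we use the condition

$$
A_0\le A\le sA_0. \tag{1}
$$

**Proposition 2.** *For all $b,\sigma>0$ there are $K>2\sigma$ and $C$, depending only on $B,A_0,s,b,\sigma$, such that* (H) *holds whenever* (1) *holds in $\mathcal Q_r(z_0)$.*

Theorem 1(a) is the case $\mathbb A_0=\lambda I$, $s=\Lambda/\lambda$. We prove the proposition in Sections 2–4 and deduce Theorem 1(b) in Section 5.

## 2. A compactly supported kernel

The block forms give $D_rAD_r=r^2A$ and $D_rB^T=r^2B^TD_r$. Hence $D_rE(t)=E(r^2t)D_r$, so $\delta_r$ is a group automorphism. Its Jacobian is $r^{Q+2}$. For constant $A$ and fixed $\zeta=(\xi,\tau)$, the chain rule gives

$$
L_A\big[f(\zeta\circ\delta_rz)\big]=r^2(L_Af)(\zeta\circ\delta_rz). \tag{2}
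$$

Since $\det E(t)=1$, the map $\zeta\mapsto\zeta^{-1}\circ z=(x-E(t-\tau)\xi,\ t-\tau)$ preserves Lebesgue measure. Products and inverses of sets are taken elementwise in the group.

**Lemma 3.** *There is a function $k\ge0$ on $\mathbb R^{N+1}$, depending only on $B,A_0,s$, with the following properties.*

1. *$\int k=1$, and the support $S$ of $k$ is compact, with $0\in S\subset\{t\ge0\}$.*
2. *Away from the origin, $k$ is $C^2$ and $L_Ak\ge0$ for every constant $A$ satisfying* (1).
3. *On any given compact subset of $\{t>0\}$, the function $k_r(z)=r^{-Q-2}k(\delta_{1/r}z)$ is positive for all large $r$.*

*Proof.* Let $G(t)=\int_0^tE(\tau)A_0E(\tau)^T\,d\tau$ for $t>0$. If $\langle G(t)y,y\rangle=0$, then $A_0e^{-\tau B}y=0$ on $[0,t]$. Differentiating $j$ times at $\tau=0$ gives $\mathbb A_0\mathbb B_1\cdots\mathbb B_jy^{(j)}=0$. All these factors are injective, so $y=0$. Thus $P(t)=G(t)^{-1}$ exists and is positive definite.

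By scaling, and by integrating the derivative of $EA_0E^T$, we obtain

$$
G(t)=D_{\sqrt t}\,G(1)\,D_{\sqrt t},\qquad G'=A_0-B^TG-GB .
$$

In particular $\det G(t)=t^Q\det G(1)$. Since $\operatorname{tr}B=0$, it follows that

$$
P'=-PA_0P+PB^T+BP,\qquad \operatorname{tr}(A_0P)=\operatorname{tr}(G'P)=(\log\det G)'=Q/t. \tag{3}
$$

Define

$$
\Gamma(x,t)=t^{-sQ/2}\exp\big(-\tfrac14\langle P(t)x,x\rangle\big)\ \text{ for }t>0,\qquad \Gamma=0\ \text{ for }t\le0 .
$$

For $t>0$, (3) and (1) give

$$
\begin{aligned}
\frac{L_A\Gamma}{\Gamma}
&=\tfrac14\langle APx,Px\rangle-\tfrac12\operatorname{tr}(AP)-\tfrac12\langle x,BPx\rangle+\frac{sQ}{2t}+\tfrac14\langle P'x,x\rangle\\
&=\tfrac14\langle (A-A_0)Px,Px\rangle+\tfrac12\operatorname{tr}\big((sA_0-A)P\big)\ \ge\ 0 .
\end{aligned}
$$

For $0<t\le1$, the scaling of $G$ gives $\Gamma\le t^{-sQ/2}e^{-c|x|^2/t}$ with $c>0$. Every derivative of $\Gamma$ is $\Gamma$ times a polynomial in $x$ and $1/t$, so $\Gamma$ is smooth away from the origin. The same bound shows that $\{\Gamma>1\}$ is a bounded subset of $\{0<t<1\}$. This set contains $\{0\}\times(0,1)$.

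Now truncate. Let $\Phi(y)=(y-1)^3/y^2$ for $y>1$, and $\Phi(y)=0$ for $y\le1$. Since $\Phi''(y)=6(y-1)/y^4$ for $y>1$, the function $\Phi$ is $C^2$, convex and nondecreasing. Away from the origin, therefore,

$$
L_A\Phi(\Gamma)=\Phi'(\Gamma)L_A\Gamma+\Phi''(\Gamma)\langle A\nabla\Gamma,\nabla\Gamma\rangle\ge0 .
$$

Also $\Phi(\Gamma)\le\Gamma$, so the substitution $x=D_{\sqrt t}\,y$ gives

$$
0<\int\Phi(\Gamma)\le\int_0^1\!\!\int_{\mathbb R^N}\Gamma\,dx\,dt=c'\int_0^1t^{-(s-1)Q/2}\,dt<\infty .
$$

This is the only use of $s<1+2/Q$. The function $k=\Phi(\Gamma)/\int\Phi(\Gamma)$ has properties 1 and 2. Property 3 follows from $\Gamma(\delta_{1/r}z)=r^{sQ}\Gamma(z)$. ∎

## 3. Markov's inequality for supersolutions

Put $S_r=\delta_rS$ and

$$
\mu_{z,r}(F)=\int_Fk_r(\zeta^{-1}\circ z)\,d\zeta .
$$

The substitution $\zeta'=\delta_{1/r}(\zeta^{-1}\circ z)$ turns this into the integral of $k$ over a set of measure $r^{-Q-2}|F|$. So $\mu_{z,r}$ is a probability measure, carried by $z\circ S_r^{-1}$. Moreover, by absolute continuity of the integral of $k$, for each $\varepsilon>0$ there is $c(\varepsilon)>0$ such that

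$$
\mu_{z,r}(F)\ge\varepsilon\quad\Longrightarrow\quad|F|\ge c(\varepsilon)\,r^{Q+2}. \tag{4}
$$

**Lemma 4.** *Let* (1) *hold in an open set $O$, and let $v\in C^2(O)$ satisfy $L_Av\le0$. Let $\bar z=(\bar x,\bar t)$, let $r,\ell>0$, and let $F\subset O$ be compact. Suppose that the compact set*

$$
X=\{\bar z\}\cup\big((F\circ S_r)\cap\{t\le\bar t\}\big)
$$

*lies in $O$, that $v\ge0$ on $X$, and that $v\ge\ell$ on $F$. Then*

$$
\ell\,\mu_{\bar z,r}(F)\le v(\bar z).
$$

*Proof.* Let $U(z)=\mu_{z,r}(F)$. Then $0\le U\le1$, and $U=0$ outside $F\circ S_r$. The function $U$ is continuous, because approximating $k_r$ in $L^1$ by continuous compactly supported functions approximates $U$ uniformly. Outside $F$ we may differentiate twice under the integral. Lemma 3 and (2), with $A$ frozen at the point in question, give $L_AU\ge0$ in $O\setminus F$.

Suppose the conclusion fails. Then $w=e^{-t}(\ell U-v)$ has a positive maximum over $X$, at some point $z_*=(x_*,t_*)$. On $F$ we have $\ell U\le\ell\le v$, so $z_*\notin F$. Hence $w$ is $C^2$ near $z_*$, and

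$$
L_Aw=e^{-t}L_A(\ell U-v)+w>0\quad\text{at }z_* .
$$

On the other hand, $\ell U(z_*)>v(z_*)\ge0$, so $U>0$ on a ball centred at $z_*$. That ball lies in $F\circ S_r$, so its half with $t\le t_*$ lies in $X$. Therefore $\nabla w=0$, $\nabla^2w\le0$ and $\partial_tw\ge0$ at $z_*$. This gives $L_Aw(z_*)\le0$, a contradiction. ∎

## 4. Proof of Proposition 2

Replace $u$ and $A$ by $u(z_0\circ\delta_r\,\cdot)$ and $A(z_0\circ\delta_r\,\cdot)$. By (2), we may assume $z_0=0$ and $r=1$.

**Constants.** Let $H$ be a closed Euclidean half-ball $\{|z|\le a,\ t\le0\}$ containing $(S^{-1}\circ S)\cap\{t\le0\}$. In particular $S^{-1}\subset H$. The sets $H_r=\delta_rH$ shrink to $H_0=\{0\}$ as $r\to0$. Using compactness, choose in turn:

- $\theta\in(0,1)$ so small that $H_\theta\circ H_\theta\subset H$;
- $r_0>0$ so small that the compact set $W=\overline{\mathcal Q^-}\circ H_{r_0}$ lies in $\{-b<t\le-b/2\}$;
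- $R$ and $c_1>0$, by Lemma 3, such that $k_R\ge c_1$ on the compact set $W^{-1}\circ\overline{\mathcal Q^+}\subset\{t\ge b/4\}$;
- $K>2\sigma$ so large that $W\circ S_R\subset\{|x|_B<K\}$.

These choices depend only on $B,A_0,s,b,\sigma$, and they ensure that

$$
W\subset(W\circ S_R)\cap\{t<0\}\subset\mathcal Q. \tag{5}
$$

**Step 1: choose a point.** Maximize $r^{Q+2}u(z)$ over the compact set of pairs $(z,r)\in W\times[0,r_0]$ with $z\circ H_r\subset W$. Let $(z_1,r_1)$ be a maximizer, and put $m=u(z_1)$. Every pair $(z,r_0)$ with $z\in\mathcal Q^-$ is admissible, so

$$
r_0^{Q+2}\sup_{\mathcal Q^-}u\le r_1^{Q+2}m. \tag{6}
$$

We may assume $r_1,m>0$, since otherwise there is nothing to prove. Put $\rho=\theta r_1$. If $z\in z_1\circ H_\rho$, then $z\in z\circ H_\rho\subset z_1\circ H_{r_1}\subset W$, so $(z,\rho)$ is admissible. Hence

$$
u\le M:=\theta^{-Q-2}m\quad\text{on }z_1\circ H_\rho\subset W. \tag{7}
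$$

**Step 2: apply Lemma 4 to $M-u$.** Let $F$ and $F'$ be the subsets of $z_1\circ S_\rho^{-1}$ on which $u\ge m/2$ and $u\le m/2$, respectively. Both are compact subsets of $z_1\circ H_\rho\subset W$.

Apply Lemma 4 in $O=\mathcal Q$ to $v=M-u$ and the set $F'$, with $\bar z=z_1$, radius $\rho$ and $\ell=M-m/2$. By the choice of $H$, the set $X$ lies in $z_1\circ H_\rho$, where $v\ge0$ by (7). We obtain

$$
\mu_{z_1,\rho}(F')\le\frac{M-m}{M-m/2}\le1-\frac m{2M}.
$$

Since $F\cup F'$ carries $\mu_{z_1,\rho}$, it follows that $\mu_{z_1,\rho}(F)\ge m/(2M)=\theta^{Q+2}/2$. By (4),

$$
|F|\ge c_2\,\rho^{Q+2},\qquad c_2=c(\theta^{Q+2}/2). \tag{8}
$$

**Step 3: apply Lemma 4 to $u$.** Let $\bar z\in\mathcal Q^+$. Apply Lemma 4 to $v=u$ and the set $F$, with radius $R$ and $\ell=m/2$. This time $X\subset\mathcal Q$ by (5). The choice of $R$, (8) and (6) give

$$
u(\bar z)\ \ge\ \frac m2\,\mu_{\bar z,R}(F)\ \ge\ \frac{c_1}2\,m|F|\ \ge\ \frac{c_1c_2}2(\theta r_1)^{Q+2}m\ \ge\ \frac{c_1c_2}2(\theta r_0)^{Q+2}\sup_{\mathcal Q^-}u .
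$$

This proves Proposition 2, and with it Theorem 1(a). ∎

## 5. Proof of Theorem 1(b)

Take $s=1+1/Q$. As $\mathbb A_0$ ranges over the positive definite matrices, the open sets $\{\mathbb M:\mathbb A_0<\mathbb M<s\mathbb A_0\}$ cover the compact set of symmetric matrices $\{\lambda I\le\mathbb M\le\Lambda I\}$. Choose a finite subcover. Then choose $\eta>0$ such that every ball of radius $\eta$ centred in the compact set lies in one member of the subcover.

Apply Proposition 2, with inner radius $1$ in place of $\sigma$, to each of these finitely many $\mathbb A_0$. Let $K>2$ and $C_0$ be the largest constants obtained. Then $\eta,K,C_0$ depend only on $B,\lambda,\Lambda,b$, and we have the following.

> $(*)$ If $\zeta\in\Omega$, $\mathcal Q_\rho(\zeta)\subset\Omega$ and $\|\mathbb A-\mathbb A(\zeta)\|<\eta$ in $\mathcal Q_\rho(\zeta)$, then (H) holds in $\mathcal Q_\rho(\zeta)$ with constant $C_0$ and with $1$ in place of $\sigma$.

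Fix $\varepsilon\in(0,1)$ with $\omega(\varepsilon)<\eta$. Choose an integer $J\ge3$ so large that

$$
\sigma:=(2J)^{-1/2}\quad\text{satisfies}\quad 2\sigma\max\{K,\sqrt b\}<\varepsilon .
$$

We may again assume $z_0=0$ and $r=1$, because rescaling with $r\le1$ preserves the continuity hypothesis with the same $\omega$.

Given $(x^\pm,t^\pm)\in\mathcal Q^\pm$, put

$$
h=\frac{t^+-t^-}{J},\qquad t_j=t^-+jh,\qquad\rho=\sqrt{2h/b}.
$$

Since $b/4<t^+-t^-<3b/4$, we have $h<b/4$ and $\sigma<\rho<2\sigma<1$. For $1\le j\le J$, the cylinder

$$
\mathcal Q_\rho\big((0,t_j)\big)=\{|x|_B<K\rho,\ \ t_j-2h<t<t_j\}
$$

therefore lies in $\mathcal Q$, as does its top face. As $K\rho<\varepsilon$ and $2h=b\rho^2<\varepsilon^2$, we have $\|\mathbb A-\mathbb A(0,t_j)\|<\eta$ in this cylinder. So $(*)$ applies.

The two inner cylinders in $(*)$ have their top faces at times $t_{j-1}$ and $t_j$. By continuity of $u$,

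$$
\sup_{|x|_B<\rho}u(x,t_{j-1})\le C_0\inf_{|x|_B<\rho}u(x,t_j),\qquad j=1,\dots,J .
$$

Since $|x^\pm|_B<\sigma<\rho$, these inequalities give $u(x^-,t^-)\le C_0^{\,J}u(x^+,t^+)$. This is (H) with $C=C_0^{\,J}$. ∎
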